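\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Qst}{Question}[section]
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\mathsf{O}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Total reality in the enumeration of singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N10. Secondary 14P05, 14J17, 14T90}
\keywords{Real singular hypersurface, multiple point, cuspidal curve, patchworking}

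\begin{abstract}
For all $n$ and all $2\le m\le d$ we construct a generic real linear system of degree $d$ hypersurfaces in $\PP^n$ in which every one of the finitely many members with an $m$-fold point is real. We then consider an arbitrary collection of ordinary multiple points on any smooth projective variety with a real point, allowing also cusps $y^m=x^{m+1}$ when the variety is a surface. We prove that the maximal number of real hypersurfaces with these singularities in a generic linear system is asymptotically equal to the complex number. In particular, a real linear system of plane curves can contain $(1-o(1))(12d^2)^r/r!$ curves with $r$ real cusps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $2\le m\le d$. The hypersurfaces of degree $d$ in $\PP^n$ that have a point of multiplicity $m$ form a variety of codimension $k=\binom{n+m-1}{n}-n$ and of degree
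\begin{equation}\label{eq:degree}
\binom{k+n}{n}(d-m+1)^n
\end{equation}
(see, for example, \cite{Ke}). For $m=2$ this variety is the discriminant. In enumerative terms, \eqref{eq:degree} counts the members with an $m$-fold point in a generic $k$-dimensional linear system. Hypersurfaces with several prescribed singular points can be counted in the same way, on any smooth projective variety, and for large $d$ the answer is a universal polynomial \cite{Re}.

For a real linear system, the number of real solutions depends on the system. Determining how large it can be is an instance of a general problem of Fulton \cite[\S7.2]{Fu}.

\begin{Qst}\label{qst:one}
Can all the hypersurfaces counted by \eqref{eq:degree} be real?
\end{Qst}

\begin{Qst}\label{qst:many}
Given a collection of singularity types, how many real hypersurfaces with real singular points of these types can a generic real linear system of the appropriate dimension contain?
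\end{Qst}

We answer the first question completely.

\begin{thm}\label{thm:exact}
For all $n\ge1$ and $2\le m\le d$ there is a generic real $k$-dimensional linear system of degree $d$ hypersurfaces in $\PP^n$ in which all the $\binom{k+n}{n}(d-m+1)^n$ members with an $m$-fold point are real, as are their singular points.
\end{thm}

We answer the second question asymptotically for two infinite series of singularities, indexed by the multiplicity $m\ge2$. The first is the ordinary $m$-fold point $\Om_m$, in any dimension $n$. The second, for $n=2$, is the cusp $\Cm_m$, of topological type $y^m=x^{m+1}$. We put
\begin{align*}
k(\Om_m)&=\binom{n+m-1}{n}-n, & \lambda(\Om_m)&=\binom{k(\Om_m)+n}{n},\\
k(\Cm_m)&=\frac{m(m+3)}{2}-3, & \lambda(\Cm_m)&=m\binom{k(\Cm_m)+2}{2}.
\end{align*}
For $n=2$ the types $\Om_2,\Cm_2,\Om_3,\Cm_3$ are $A_1,A_2,D_4,E_6$, with $\lambda=3,12,15,84$. Given types $S_1,\dots,S_\delta$ from these series, let $K=\sum k(S_i)$, and let $\Aut$ be the group of permutations of $\{1,\dots,\delta\}$ that preserve the types.

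\begin{thm}\label{thm:main}
Let $X$ be a smooth, geometrically irreducible real projective variety of dimension $n\ge2$ with a real point, and let $L$ be an ample real line bundle on $X$. Denote by $N_\C(d)$ the number of hypersurfaces with singularities $S_1,\dots,S_\delta$ in a generic $K$-dimensional subsystem of $|dL|$. Denote by $N_\R(d)$ the maximum, over generic real subsystems, of the number of these hypersurfaces that are real and have only real singular points. Then, as $d\to\infty$,
\[
N_\R(d)\ \sim\ N_\C(d)\ \sim\ \frac{1}{|\Aut|}\prod_{i=1}^{\delta}\bigl(\lambda(S_i)\,L^n\,d^n\bigr).
\]
\end{thm}

For example, a real linear system of plane curves can contain
\[
(1-o(1))\,\frac{(3d^2)^{q}}{q!}\cdot\frac{(12d^2)^{r}}{r!}
\]
curves with $q$ real nodes and $r$ real cusps. Theorem \ref{thm:main} also gives a statement on contact problems with point conditions.

\begin{cor}\label{cor:points}
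Let $X\subsetneq\PP^M$ be as above, with $M\ge K+2$. For $d\gg0$ there is a generic configuration of $\binom{M+d}{M}-1-K$ real points of $\PP^M$ with the following property. Among the degree $d$ hypersurfaces through these points whose intersection with $X$ has singularities $S_1,\dots,S_\delta$, the proportion that are real and touch $X$ only at real points tends to $1$ as $d\to\infty$.
\end{cor}

Theorem \ref{thm:exact} was known for $n=1$, where it asserts the existence of maximally inflected rational curves (see \cite{KS}), and for $n=m=2$ (see \cite[Section 4]{IKS} and \cite[Lemma 2.1]{MMSS}). For nodes in higher dimension, Markwig, Markwig and Shustin \cite{MMS} found pencils with about $\frac32d^3$ real singular surfaces. Together with Shaw \cite{MMSS} they extended this to several nodes, and gave pencils in $\PP^n$ with $2(d-1)^n$ real singular members. Sinichkin \cite{Si}, whose paper is our starting point, obtained about $\alpha_nd^n$ real singular members of a pencil and about $(\gamma_nd^n)^\delta/\delta!$ real $\delta$-nodal hypersurfaces. There $\alpha_n<5$ and $\gamma_n<3$, while the complex constant is $n+1$. Beyond nodes, the closest result is that of Ganor and Shustin \cite[Theorem 4.2]{GS}. They constructed linear systems with about $(3d^2)^r/r!$ real $r$-cuspidal plane curves, which is a proportion $4^{-r}$ of the complex count.

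Our results have three limitations. As in \cite{GS}, the linear systems in Theorems \ref{thm:exact} and \ref{thm:main} are not required to be defined by points of $X$ itself, whereas those of \cite{Si} are. For several singular points, and for cusps, we do not decide whether $N_\R(d)=N_\C(d)$ exactly. Other singularity types, starting with the tacnode, are not covered.

The proof of Theorem \ref{thm:exact} uses sums of exactly $k+n$ powers of linear forms. For such sums, all the $m$-fold points sit at the vertices of a hyperplane arrangement, and they separate into real points when each power is replaced by a product of nearby parallel hyperplanes. This develops the use of sums of univariate polynomials in \cite[Lemma 2.2]{MMSS}. For cusps we use Viro polynomials \cite{Vi} and unimodular cells, as in \cite{St}, but we give each generator of the linear system its own degeneration. Each cusp then comes from a polynomial with few monomials. It is real when the curve interpolating the exponents has real points at infinity, and we have enough freedom in the exponents to arrange this.

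Section \ref{sec:notation} sets up the equations and bounds the complex count. Sections \ref{sec:multiple} and \ref{sec:cusps} contain the two constructions with one singular point. In Section \ref{sec:patchworking} we glue many copies of them into $X$, in such a way that the equations for different singular points decouple. The results above are deduced in Section \ref{sec:count}.

\section{Notation and basic facts}\label{sec:notation}

\subsection{The incidence equations}

For a type $S$ we define a variety $Y_S$ over $X$, and an ideal $I_y$ for each $y\in Y_S$. For $S=\Om_m$, let $Y_S=X$ and $I_x=\mathfrak m_x^m$. For $S=\Cm_m$, let $Y_S$ be the variety of tangent directions to the surface $X$. If $y$ is the direction $\ker dw$ at $x$, where $w\in\mathfrak m_x\setminus\mathfrak m_x^2$, let $I_y=(w^m)+\mathfrak m_x^{m+1}$. In both cases $I_y$ has colength $k(S)+\dim Y_S$, and an element of $I_y$ with general $(m+1)$-jet has a singularity of type $S$.

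Let $\mathcal E_S$ be the vector bundle on $Y_S$ with fibers $dL\otimes\mathcal O_X/I_y$. A linear map $\Phi:\C^{K+1}\to H^0(X,dL)$ defines a section of $\bigoplus_i\mathcal O(1)\boxtimes\mathcal E_{S_i}$ on $\PP^K\times\prod_i Y_{S_i}$. The rank of this bundle equals the dimension of the base, and the section vanishes where
\begin{equation}\label{eq:incidence}
\Phi(c)\in I_{y_i},\qquad i=1,\dots,\delta.
\end{equation}

\begin{Def}
A \emph{solution} is a point $([c];y_1,\dots,y_\delta)$ satisfying \eqref{eq:incidence}, with the $y_i$ lying over distinct points of $X$. It is \emph{simple} if it is a nondegenerate zero of the section.
\end{Def}

\begin{remark}\label{rem:stable}
The equations \eqref{eq:incidence} do not depend on the local coordinates and trivializations, and they involve finitely many derivatives. Suppose that real maps $\Phi$ depend on a parameter. Suppose also that near each point the functions $\Phi(c)$ converge locally uniformly, after real changes of the coordinates, of the trivialization and of the basis of $\C^{K+1}$, which may depend on the parameter. (The change of basis must be the same for all $\delta$ points.) By the implicit function theorem, near each simple solution of the limit equations there is then a unique solution for $\Phi$, and it is simple. If the limit solution is real, this one is real too, by uniqueness. In particular, simple real solutions survive small real perturbations of $\Phi$.
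\end{remark}

\subsection{The complex count}

\begin{lemma}\label{lemma:complex}
For $d\gg0$ there is a dense Zariski open set of $K$-dimensional subsystems of $|dL|$ for which every solution is simple and gives a hypersurface with exactly the singularities $S_1,\dots,S_\delta$. The number of solutions is then $|\Aut|\,N_\C(d)$, and
\[
|\Aut|\,N_\C(d)\le\prod_i\bigl(\lambda(S_i)L^nd^n+O(d^{n-1})\bigr).
\]
For a single point of type $\Om_m$ on $\PP^n$, the first assertion holds for all $d\ge m$, and the number of solutions is \eqref{eq:degree}.
\end{lemma}

We call these subsystems \emph{generic}. The generic real ones are dense among all real ones.

\begin{proof}
For $d\gg0$ the sections of $dL$ realize arbitrary jets of any fixed order at any $\delta+1$ distinct points. Hence the tuples $([F];y_1,\dots,y_\delta)$, with the $y_i$ over distinct points and $F\in I_{y_i}$, form a smooth irreducible variety of dimension $\dim|dL|-K$. Those for which a singular point has the wrong type, or $F$ has a further singular point, form a subset of smaller dimension. The first assertion follows from Kleiman's transversality theorem \cite{Kl}. Each hypersurface then accounts for $|\Aut|$ solutions.

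The bundle $\bigoplus_i\mathcal O(1)\boxtimes\mathcal E_{S_i}$ is globally generated. So the number of nondegenerate zeros of any section is at most its top Chern number, which equals $\prod_i\int_{Y_{S_i}}c(\mathcal E_{S_i})$.

For $S=\Om_m$, the bundle $\mathcal E_S$ has rank $k(S)+n$ and a filtration with quotients $\Sym^j\Omega_X\otimes dL$, $j<m$. The integral is therefore $\lambda(S)L^nd^n+O(d^{n-1})$.

For $S=\Cm_m$, the rank is $k(S)+3$. There is one more quotient, $(\Sym^m\Omega_X/\mathcal N^m)\otimes dL$, where $\mathcal N$ is the line bundle spanned by $dw$. Its degree on a fiber of $Y_S\to X$ is $m$. Since $L^3=0$, the integral is $m\binom{k(S)+2}{2}L^2d^2+O(d)$.

Finally, let $X=\PP^n$ and $d\ge m$. A general form in $\mathfrak m_x^m$ has an ordinary $m$-fold point at $x$, and is smooth elsewhere by Bertini's theorem. The partial derivatives of order $m-1$ identify $\mathcal E_{\Om_m}$ with $\mathcal O(d-m+1)^{\oplus(k+n)}$, which gives \eqref{eq:degree}.
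\end{proof}

To combine singularities of different types, we will need nested linear systems that work for all the types at once. We fix $K$ from now on.

\begin{Def}
A \emph{sequence of degree $e$} is a tuple $f=(f_0,\dots,f_K)$ of real polynomials of degree at most $e$ in $n$ variables. For a type $S$ with $k=k(S)\le K$, we denote by $\nu_S(f)$ the number of simple real solutions, over the affine space, of $c_0f_0+\dots+c_kf_k\in I_y$.
\end{Def}

\section{Construction of real hypersurfaces with a multiple point}\label{sec:multiple}

\begin{Construction}\label{con:powers}
Choose real affine-linear functions $\ell_0,\dots,\ell_{K+n-1}$ on $\R^n$ such that:
\begin{enumerate}
\item any $n$ of them have a unique common zero, at which none of the others vanishes;
\item whenever $r=\binom{n+m-1}{n}\le K+n$, the powers $\ell_0^{m-1},\dots,\ell_{r-1}^{m-1}$ form a basis of the polynomials of degree at most $m-1$.
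\end{enumerate}
A general choice works, since the $(m-1)$-st powers of affine-linear functions span these polynomials. Let $P(T)=T(T-1)\cdots(T-e+1)$. For $t>0$ put
\[
\varphi_a=t^eP(\ell_a/t)=\prod_{i=0}^{e-1}(\ell_a-it),\qquad
f_j=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}\varphi_{j+i}\quad(0\le j\le K).
\]
\end{Construction}

\begin{prop}\label{prop:multiple}
For small $t$, and for every $2\le m\le e$ with $k(\Om_m)\le K$, this sequence satisfies
\[
\nu_{\Om_m}(f)\ge\lambda(\Om_m)(e-m+1)^n.
\]
\end{prop}

\begin{proof}
Write $k=k(\Om_m)$ and $r=k+n$. We have $F=\sum_{j\le k}c_jf_j=\sum_{a<r}\mu_a\varphi_a$. The map $c\mapsto\mu$ is injective, and finite differences of order $n-1$ kill polynomials of smaller degree. Comparing dimensions, we see that its image is the space
\begin{equation}\label{eq:mu}
\sum_{a<r}\mu_aa^s=0,\qquad 0\le s\le n-2.
\end{equation}
We have to solve \eqref{eq:mu} together with the $r$ equations $\partial^\alpha F(x)=0$, $|\alpha|\le m-1$.

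Fix an $n$-element subset $J\subset\{0,\dots,r-1\}$, and use the coordinates $x_a=\ell_a$, $a\in J$. Normalize one of the $\mu_a$, $a\in J$, to be $1$. Substitute
\[
x_a=t\xi_a\quad(a\in J),\qquad \mu_b=t^{e-m+1}\mu'_b\quad(b\notin J),
\]
and divide the equations $\partial^\alpha F=0$ by $t^{e-m+1}$. For $a\in J$, the function $\varphi_a$ depends only on $x_a$, and its $i$-th derivative is $t^{e-i}P^{(i)}(\xi_a)$. The equations are therefore polynomial in $t$. At $t=0$ they read
\[
\sum_{a\in J}\epsilon_{a,\alpha}\,\mu_aP^{(m-1)}(\xi_a)+\sum_{b\notin J}\mu'_b\,\frac{e!}{(e-|\alpha|)!}\,\ell_b(0)^{e-|\alpha|}(\nabla\ell_b)^\alpha=0,
\]
where $\epsilon_{a,\alpha}$ is $1$ if $x^\alpha=x_a^{m-1}$ and is $0$ otherwise.

Multiply the equation with index $\alpha$ by $\frac{(m-1)!\,(e-|\alpha|)!}{\alpha!\,(m-1-|\alpha|)!\,e!}\,x^\alpha$, and sum over $\alpha$. This shows that the $r$ equations are equivalent to the identity of polynomials in $x$
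\[
\frac{(e-m+1)!}{e!}\sum_{a\in J}\mu_aP^{(m-1)}(\xi_a)\,\ell_a^{m-1}+\sum_{b\notin J}\mu'_b\,\ell_b(0)^{e-m+1}\,\ell_b^{m-1}=0.
\]
By (1) we have $\ell_b(0)\ne0$, and by (2) the powers form a basis. So a constant invertible linear transformation turns the whole system at $t=0$ into
\[
\mu'_b=0\quad(b\notin J),\qquad \sum_{a\in J}\mu_aa^s=0\quad(0\le s\le n-2),\qquad \mu_aP^{(m-1)}(\xi_a)=0\quad(a\in J).
\]
The maximal minors of the middle group are Vandermonde determinants. Hence this group has a unique normalized solution, in which every $\mu_a$ is nonzero. By Rolle's theorem, $P^{(m-1)}$ has $e-m+1$ simple real roots. We obtain $(e-m+1)^n$ simple real solutions, and they persist for small $t$.

Their singular points tend to the common zero of the $\ell_a$, $a\in J$. So the $\binom rn=\lambda(\Om_m)$ subsets $J$ give different solutions.
\end{proof}

\section{Construction of real cuspidal curves}\label{sec:cusps}

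In this section $n=2$. Our aim is the following statement.

\begin{prop}\label{prop:cusps}
For every $\varepsilon>0$ and all sufficiently large $e'$, there is a sequence $f$ of degree $e'$ such that $\nu_S(f)\ge(1-\varepsilon)\lambda(S)e'^2$ for all the types $S=\Om_m,\Cm_m$ with $k(S)\le K$.
\end{prop}

\subsection{Polynomials with few monomials}

\begin{Def}
A tuple $A$ of $k(S)+3$ distinct points of the affine plane is \emph{general} for $S$ if the following holds for every $v\in A$.
\begin{itemize}
\item For $S=\Om_m$: no curve of degree $m-1$ contains $A\setminus\{v\}$.
\item For $S=\Cm_m$: the projective curves of degree $m$ containing $A\setminus\{v\}$ form a pencil with no base point at infinity, and exactly one of them contains $v$.
\end{itemize}
In the second case, $\Gamma_A$ denotes the unique curve of degree $m$ through $A$.
\end{Def}

These conditions are Zariski open and invariant under affine transformations. They can be satisfied, because $|A|=\binom{m+1}{2}+1$ in the first case and $|A|=\binom{m+2}{2}-1$ in the second. For the condition at infinity, take general points on a smooth curve of degree $m$. Each of the pencils then has finitely many base points, and we apply a general projective transformation.

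The next lemma uses the description of singular points that underlies the Horn--Kapranov uniformization \cite[Chapter 9]{GKZ}.

\begin{lemma}\label{lemma:few}
Let $k=k(S)$, and let $A=A_0\sqcup\dots\sqcup A_k\subset\Z^2$ be general for $S$. Suppose that all the $A_l$ are single points, except for either one triple of vertices of a primitive triangle, or two pairs whose differences form a basis of $\Z^2$. Let $h_l$ be a real polynomial with support exactly $A_l$. Consider the equations $\sum c_lh_l\in I_y$ over the torus $(\C^*)^2$.
\begin{enumerate}
\item If $S=\Om_m$, they have a simple real solution.
\item If $S=\Cm_m$ and $\Gamma_A$ meets the line at infinity in exactly $m$ points, all real, they have $m$ simple real solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in A$, let $w_v$ be the value at $\xi\in(\C^*)^2$ of the term of $\sum c_lh_l$ with exponent $v$. The ratios of the $w_v$ within the triple, or within the two pairs, determine $\xi$ by a unimodular monomial transformation. Hence $([c],\xi)\mapsto[w]$ is an isomorphism, defined over $\R$, between the open sets on which all coordinates are nonzero.

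In logarithmic coordinates $\zeta$ centered at $\xi$, the polynomial is $\sum_v w_v\exp\langle v,\zeta\rangle$. Applying a differential operator $Q(\partial_\zeta)$ at $\zeta=0$ gives $\sum_v w_vQ(v)$.

For $S=\Om_m$, the equations are $\sum_v w_vQ(v)=0$ for $\deg Q<m$. This linear system has one more unknown than equations, and all its maximal minors are nonzero. This proves (1).

For $S=\Cm_m$, with tangent direction $[s]\in\PP^1$, we require in addition that the derivative along $s$ kills the terms of degree $m$. So we add the $m$ equations with $Q=\langle v,s\rangle v^\alpha$, $|\alpha|=m-1$. The polynomials $Q$ now span the space $\mathcal Q_s$ of equations of degree $m$ curves through the point at infinity $\langle v,s\rangle=0$.

The system is square, and its determinant is a binary form of degree $m$ in $s$. It vanishes exactly when $\mathcal Q_s$ contains the equation of $\Gamma_A$. So it has $m$ simple real roots. At a simple root the kernel is a real line $[w]$, and $([w],[s])$ is a nondegenerate solution.

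It remains to see that all $w_v\ne0$. If $w_v=0$, evaluation of $\mathcal Q_s$ on $A\setminus\{v\}$ has rank at most $|A|-2$, and so has a kernel of dimension at least $2$. The pencil through $A\setminus\{v\}$ then has a base point at infinity, which was excluded.
\end{proof}

\subsection{The degeneration}

\begin{Construction}\label{con:viro}
Choose real affine-linear functions $x_i,y_i$, $0\le i\le K$, whose zero lines are pairwise nonparallel, with no three concurrent. We call the following points \emph{vertices}:
\begin{itemize}
\item $z_i=\{x_i=y_i=0\}$, with coordinates $(x_i,y_i)$ and index $i$;
\item $z_{ij}=\{x_i=x_j=0\}$ for $i<j$, with coordinates $(x_i,x_j)$ and indices $i,j$.
\end{itemize}
For a vertex $z$ with coordinates $(x,y)$, and for $u\in\Z_{\ge0}^2$, put
\[
G_z^u=\bigl(x+\kappa(x^6+y^6)\bigr)^{u_1}\bigl(y+\kappa(x^6+y^6)\bigr)^{u_2}.
\]
Here $\kappa\in\R$ is chosen so that neither bracket vanishes at any other vertex. Let
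\[
V_t(x,y)=\sum_{a,b\ge0,\ a+b\le e}t^{\omega(a,b)}x^ay^b,\qquad \omega(a,b)=a^2+ab+b^2-5ea-3eb.
\]
Given vectors $u_{l,z}\in\Z_{\ge0}^2$, which we choose in Section \ref{sec:exponents}, define
\[
f_l=V_t(x_l,y_l)\prod_zG_z^{u_{l,z}},\qquad 0\le l\le K.
\]
\end{Construction}

We attach $e^2$ \emph{sites} to each vertex. A site has a \emph{position} $(a,b)\in\Z_{\ge0}^2$ and consists of sets $\sigma_0,\dots,\sigma_K\subset\Z^2$. We put $\sigma_l=\{0\}$ unless $l$ is an index of the vertex. At $z_i$, the set $\sigma_i$ is one of the triples
\[
\{(a,b),(a+1,b),(a,b+1)\},\qquad\{(a+1,b),(a,b+1),(a+1,b+1)\}
\]
contained in the support of $V_t$. At $z_{ij}$, we take $\sigma_i=\{(a,0),(a+1,0)\}$ and $\sigma_j=\{(0,b),(0,b+1)\}$, with $a,b<e$.

\begin{lemma}\label{lemma:sites}
Let $z$ be a vertex with coordinates $(x,y)$. Each site at $z$ has weights $(\alpha,\beta)\in(e,5e)^2$, different for different sites, with the following property. After the substitution $(x,y)=(t^\alpha\xi_1,t^\beta\xi_2)$, each $f_l$, divided by a suitable power of $t$, converges as $t\to0$ to a real polynomial in $\xi$ with support exactly $A_l=u_{l,z}+\sigma_l$.
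\end{lemma}

\begin{proof}
For any weights in this range we have $6\min(\alpha,\beta)>\max(\alpha,\beta)$. So the normalized $G_z^u$ tends to $\xi^u$, while the factors belonging to other vertices tend to nonzero constants. It remains to treat the factors $V_t(x_l,y_l)$.

On the support of $V_t$ we have $\omega(a,b+1)-\omega(a,b)=a+2b+1-3e<0$. Hence, for any $\alpha$, the function $\omega+\alpha a$ attains its minimum only on the edge $a+b=e$. On this edge $\omega=a^2-3ea-2e^2$.

For $\alpha=0$ the minimum is attained only at $(e,0)$. If $l$ is not an index of $z$, the normalized $V_t(x_l,y_l)$ therefore tends to $x_l(z)^e\ne0$.

For a site at $z_{ij}$, take $(\alpha,\beta)=(3e-2a-1,\,3e-2b-1)$. With this $\alpha$, the minimum is attained exactly at the two points of the edge with abscissas $a$ and $a+1$. Since $y_i(z)\neq0$, the normalized $V_t(x_i,y_i)$ tends to a binomial with support $\sigma_i$. The same argument applies to $j$.

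For a site at $z_i$, let $q=a^2+ab+b^2$, and let $v_0$ be the centroid of $\sigma_i$. In the metric $q$ the triples above are the equilateral triangles of a hexagonal lattice, so $\sigma_i$ is the set of lattice points nearest to $v_0$. Take $(\alpha,\beta)=(5e,3e)-\nabla q(v_0)$. Both entries of $\nabla q(v_0)$ lie in $(0,2e)$, so the weights are in the required range. Up to a constant, $\omega(v)+\alpha v_1+\beta v_2$ equals $q(v-v_0)$. Its minimum is thus attained exactly on $\sigma_i$.
\end{proof}

\subsection{Choice of the exponents}\label{sec:exponents}

Fix $\eta>0$. For $p\ge3$, let $\Lambda_p\subset\R^2$ be the line of slope $p$ through the origin. For each vertex $z$ we choose points $\bar u_{l,z}\in[-\eta,\eta]^2$ as follows. If $l$ is an index of $z$, put $\bar u_{l,z}=0$. To the other values of $l$, in increasing order, assign:
\begin{itemize}
\item first the point $B=(\eta,-\eta)$;
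\item then, only if $z$ has a single index, the point $-B$;
\item then $4$ distinct nonzero points of $\Lambda_3$, $5$ distinct nonzero points of $\Lambda_4$, and so on, until the values of $l$ are exhausted.
\end{itemize}

Call a vertex \emph{relevant} for $S$ if its indices are at most $k=k(S)$. There are $\binom{k+2}{2}$ such vertices. For a site at a relevant vertex, write $A=A_0\cup\dots\cup A_k$. We call the site \emph{general} if this tuple of $k+3$ points is general for $S$.

\begin{lemma}\label{lemma:exponents}
For each $e$ there are $u_{l,z}\in\Z_{\ge0}^2$, with $u_{l,z}=e\,(\bar u_{l,z}+(\eta,\eta))+O(1)$, such that the following holds as $e\to\infty$, for each $S$ with $k(S)\le K$ and each vertex relevant for $S$.
\begin{enumerate}
\item All but $O(e)$ sites are general.
\item If $S=\Cm_m$, then for all but $o(e^2)$ general sites, $\Gamma_A$ meets the line at infinity in exactly $m$ points, all real.
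\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $S$, the vertex, and the shape of the site (one of the two triples, or the two pairs). An affine transformation takes any nondegenerate triangle to a given one. It also takes any two nonparallel segments to a horizontal and a vertical unit segment. So, if the $u_{l,z}$ are allowed to be real, the tuple $A$ at position $(0,0)$ can be made general. Hence there is a polynomial $R(a,b,u)$, independent of $e$, that vanishes whenever $A$ is not general and satisfies $R(0,0,u)\not\equiv0$.

There are finitely many such polynomials. Every box with sufficiently long sides, of a length independent of $e$, therefore contains an integer point $u$ at which all the $R(0,0,u)$ are nonzero. Choose $u$ in this way, in a box whose lowest corner is $\bigl(e(\bar u_{l,z}+(\eta,\eta))\bigr)_{l,z}$. Then $R(a,b,u)$ is a nonzero polynomial of bounded degree in $(a,b)$, and it vanishes at only $O(e)$ positions.

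(2) Consider a sequence of general sites at a fixed vertex, with $e\to\infty$ and $(a,b)/e\to(a_0,b_0)$. Transform $\Gamma_A$ by $v\mapsto v/e-(\eta,\eta)$; this does not move its points at infinity. Normalize the real equations of these curves, and pass to a subsequence along which they converge to a polynomial $Q\ne0$ of degree at most $m$. We claim that, if $(a_0,b_0)$ lies outside a fixed algebraic curve, the degree $m$ part of $Q$ has $m$ distinct real linear factors.

We have $k(\Cm_m)+1=3+\sum_{p=3}^m(p+1)$. So the points $\bar u_{l,z}$ with $l\le k(\Cm_m)$ include $p+1$ nonzero points of $\Lambda_p$ for each $3\le p\le m$, and $Q$ vanishes at them. By B\'ezout's theorem, the lines $\Lambda_m,\Lambda_{m-1},\dots,\Lambda_3$ split off from $Q$ in turn. The quotient $Q'$ has degree at most $2$ and vanishes at $B$.

Suppose the vertex is $z_i$. The triple shrinks homothetically to $O=(a_0,b_0)$, so $Q$ is singular at $O$. Assume that $O$ lies on none of $\Lambda_3,\dots,\Lambda_m$, on none of their parallels through $\pm B$, and not on the line joining $B$ and $-B$. Then $Q'$ is singular at $O$ and vanishes at $\pm B$. So it defines the two lines joining $O$ to $\pm B$, and the claim follows.

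Suppose the vertex is $z_{ij}$. Assume that $a_0b_0\ne0$ and $\eta/a_0-\eta/b_0\neq1$. The restriction of $Q$ to the first axis vanishes doubly at $(a_0,0)$, and its restriction to the second axis vanishes doubly at $(0,b_0)$. These points lie on no $\Lambda_p$, so the same holds for $Q'$. Together with $Q'(B)=0$ this gives, up to a factor,
\[
Q'=\Bigl(\frac{v_1}{a_0}+\frac{v_2}{b_0}-1\Bigr)^2+\theta v_1v_2,\qquad
\theta=\frac1{\eta^2}\Bigl(\frac{\eta}{a_0}-\frac{\eta}{b_0}-1\Bigr)^2>0.
\]
Since $a_0,b_0>0$, the quadratic part of $Q'$ has positive coefficients and positive discriminant. It defines two distinct real lines of negative slope, and these differ from the $\Lambda_p$. This proves the claim.

Having $m$ distinct real linear factors is an open condition. By compactness, for any neighborhood of the exceptional curve and for large $e$, every general site that violates (2) has $(a,b)/e$ in that neighborhood. The curve has measure zero, so there are $o(e^2)$ such sites.
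\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusps}]
Use Construction \ref{con:viro} with the exponents of Lemma \ref{lemma:exponents}. By Lemmas \ref{lemma:few} and \ref{lemma:sites} and Remark \ref{rem:stable}, for small $t$ all but $o(e^2)$ sites at the relevant vertices contribute simple real solutions. Each contributes one solution for $\Om_m$ and $m$ solutions for $\Cm_m$. Different sites have different vertices or different weights, so they contribute different solutions. Hence $\nu_S(f)\ge(\lambda(S)-o(1))e^2$.

The degrees of the $f_l$ are at most $\bigl(1+24\binom{K+2}{2}\eta\bigr)e+O(1)$. It remains to take $\eta$ small in terms of $\varepsilon$, and then to take $e$ maximal such that this bound does not exceed $e'$.
\end{proof}

\section{Patchworking}\label{sec:patchworking}

We return to a variety $X$ as in Theorem \ref{thm:main}. We will place a copy of a sequence $f$ near each real point of a zero-dimensional complete intersection. The first lemma provides enough such points. It is an elementary substitute for Scheiderer's theorem on totally real divisors \cite{Sc}.

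\begin{lemma}\label{lemma:ci}
For every $\varepsilon>0$ there are arbitrarily large $p$, with $pL$ very ample, and real sections $s_1,\dots,s_n$ of $pL$ with at least $(1-\varepsilon)p^nL^n$ transversal real common zeros.
\end{lemma}

\begin{proof}
Let $H=aL$ be very ample. By Bertini's theorem there are real sections $\tau_1,\dots,\tau_{n-1}$ of $H$ that cut out, transversally, a geometrically irreducible curve $C$ with real points. Indeed, having a transversal real common zero is a nonempty open condition. Let $g$ be the genus of $C$, and let $\tau_0$ be a real section of $H$ that does not vanish identically on $C$.

For large $b$, choose $bH^n-2g$ distinct real points of $C$ at which $\tau_0\ne0$. Subtracting them from $bH|_C$ leaves a line bundle of degree $2g$, which has no base points. So some real section of $bH|_C$ has simple zeros at the chosen points. By Serre vanishing it extends to a real section $s_n$ of $bH$.

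For $i<n$, put $s_i=\prod_{l=1}^b(\tau_i-lt\tau_0)$ with $t>0$ small. Each chosen point gives $b^{n-1}$ transversal real common zeros of $s_1,\dots,s_n$. With $p=ab$, we obtain $p^nL^n-2gb^{n-1}$ of them.
\end{proof}

\begin{prop}\label{prop:glue}
Let $pL$ be very ample, and let real sections $s_1,\dots,s_n$ of $pL$ have transversal real common zeros $o_1,\dots,o_D$. There is $q_0$ with the following property. Let $f$ be a sequence of degree $e$, where $e$ is at least the multiplicity of each $S_i$, and let $d\ge pe+q_0$. Then some real map $\Phi:\C^{K+1}\to H^0(X,dL)$ has at least
\[
D(D-1)\cdots(D-\delta+1)\prod_{i=1}^\delta\nu_{S_i}(f)
\]
simple real solutions.
\end{prop}

\begin{proof}
Identify $c\in\C^{K+1}$ with the polynomial $c(T)=\sum c_jT^j$. Write $f[c]=\sum c_jf_j$ and $k_i=k(S_i)$.

The polynomials of degree at most $e$ that lie in some ideal $I_y$ of type $S_i$ form a cone of codimension at least $k_i$. After a small real perturbation of $f$, the span of $f_0,\dots,f_{k_i-1}$ has dimension $k_i$ and meets this cone only at $0$. Each of the $\nu_{S_i}(f)$ solutions can then be written as $(\gamma_i,y_i)$, with $\gamma_i(T)$ monic of degree $k_i$.

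Choose a real section $s_0$ of $pL$ that vanishes at no $o_b$. Choose $q_0$ so that, for all $q\ge q_0$, the sections of $qL$ take arbitrary values at $o_1,\dots,o_D$. Let $h_b$ be a real section of $(d-pe)L$ that is nonzero at $o_b$ and vanishes at the other $o_{b'}$. For $t,\rho>0$ put
\[
\Phi(c)=\sum_{b=1}^Dh_b\,s_0^e\cdot f[c(b+tT)]\Bigl(\frac{s_1}{\rho s_0},\dots,\frac{s_n}{\rho s_0}\Bigr)\in H^0(X,dL).
\]

Near $o_b$, use the coordinates $s_j/(\rho s_0)$ and the trivialization $h_bs_0^e$. For fixed $t$ and $\rho\to0$, the function $\Phi(c)$ then converges to $f[c(b+tT)]$, uniformly on compact subsets of $\C^n$. By Remark \ref{rem:stable} it suffices to prove the following. For small $t$ and any distinct $b_1,\dots,b_\delta\in\{1,\dots,D\}$, the system
\begin{equation}\label{eq:model}
f[c(b_i+tT)]\in I_{y_i},\qquad i=1,\dots,\delta,
\end{equation}
in which each $y_i$ lies over its own copy of $\C^n$, has at least $\prod_i\nu_{S_i}(f)$ simple real solutions.

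We look for $c$ in the form
\[
c(T)=\prod_{i=1}^\delta t^{k_i}\gamma_i\Bigl(\frac{T-b_i}{t}\Bigr),
\]
with $\gamma_i$ monic of degree $k_i$. Let the $\gamma_i$ range over bounded sets, and let $t$ be small. The roots of the $i$-th factor are then close to $b_i$, so the factors are pairwise coprime and are determined by $c$. Since $\sum k_i=K$, the coefficients of the $\gamma_i$ are real coordinates on an open subset of $\PP^K$.

Now $t^{-k_i}c(b_i+tT)$ is polynomial in $t$, and its value at $t=0$ is
\[
\gamma_i(T)\prod_{j\ne i}(b_i-b_j)^{k_j}.
\]
So, after this normalization, \eqref{eq:model} becomes at $t=0$ the product of the $\delta$ independent systems $f[\gamma_i]\in I_{y_i}$. Each choice of a simple real solution of every factor is a simple real solution of the product, and it persists for small $t$.
\end{proof}

\section{Count of real singular hypersurfaces}\label{sec:count}

\subsection{One multiple point}

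\begin{proof}[Proof of Theorem \ref{thm:exact}]
Apply Proposition \ref{prop:multiple} with $K=k$ and $e=d$. Perturb $f_0,\dots,f_k$ so that they span a generic real linear system. This system has at least $\binom{k+n}{n}(d-m+1)^n$ real solutions. By Lemma \ref{lemma:complex}, these are all its solutions, and they correspond to distinct hypersurfaces.
\end{proof}

\subsection{Several singular points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\varepsilon<1$. By Lemma \ref{lemma:ci}, choose $p$ and sections with $D$ transversal real common zeros, where $D\ge(1-\varepsilon)p^nL^n$ and $D\ge\delta/\varepsilon$. Let $q_0$ be as in Proposition \ref{prop:glue}, and put $e=\lfloor(d-q_0)/p\rfloor$.

For large $d$ there is a sequence of degree $e$ with $\nu_{S_i}(f)\ge(1-\varepsilon)\lambda(S_i)e^n$ for all $i$. This is Proposition \ref{prop:multiple} if there are no cusps among the $S_i$, and Proposition \ref{prop:cusps} otherwise. Apply Proposition \ref{prop:glue}, and perturb $\Phi$ so that it is injective with generic image. We obtain
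\[
|\Aut|\,N_\R(d)\ge(1-\varepsilon)^{3\delta}\prod_{i=1}^\delta\bigl(\lambda(S_i)L^n(pe)^n\bigr).
\]
Here $pe\sim d$, and $\varepsilon$ is arbitrary. Since $N_\R(d)\le N_\C(d)$, the upper bound of Lemma \ref{lemma:complex} completes the proof.
\end{proof}

\begin{remark}
The points in Lemma \ref{lemma:ci} can be taken in any nonempty open subset of $X(\R)$. Theorem \ref{thm:main} therefore remains true if all the singular points are required to lie in a prescribed ball of $X(\R)$.
\end{remark}

\subsection{Point conditions}

\begin{proof}[Proof of Corollary \ref{cor:points}]
Take $L=\mathcal O_X(1)$ and a generic real subsystem of $|dL|$ that attains $N_\R(d)$. Fix a real point $o\notin X$. For $d\gg0$, a basis of the subsystem lifts to real forms $F_0,\dots,F_K$ on $\PP^M$. By adding forms that vanish on $X$, we can make $o$ a transversal common zero of the $F_j$.

After a small real perturbation, the $F_j$ define a smooth complete intersection $Z$ of dimension $M-K-1\ge1$ with a real point. Such a $Z$ is geometrically irreducible, so $Z(\R)$ is Zariski dense in it. Its homogeneous ideal is generated by the $F_j$. Hence the forms of degree $d$ that vanish on $Z(\R)$ are exactly the linear combinations of the $F_j$.

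We can therefore choose $\binom{M+d}{M}-1-K$ points of $Z(\R)$ that impose independent conditions and define this linear system. For every nearby real configuration, the restriction of the corresponding system to $X$ is still generic and still attains $N_\R(d)$. The corollary now follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
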